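\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\overline{D}}

\begin{document}

\title[Non-uniqueness of Transonic Shocks]{Non-uniqueness of Steady Transonic Shock-fronts in Nearly Conical Divergent Nozzles for the Three-Dimensional Full Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

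\begin{abstract}
We show that the supersonic inflow and the back pressure need not determine the transonic shock in a strictly divergent nozzle. Consider any spherical transonic shock of the steady full Euler equations, in a cone whose simply connected cross-section has $n\ge1$ Neumann eigenvalues in $(0,12)$. If the cone is long enough, there is an arbitrarily small smooth deformation of its wall for which the same radial inflow and the same constant back pressure admit at least $n+1$ transonic shock solutions, all arbitrarily close to the spherical one. This gives three solutions near every circular cone of half-angle larger than $\arccos\sqrt{11/15}\approx31.1^\circ$, and any prescribed number of solutions near suitable cones. The proof uses slow ripples of the wall to rearrange the entropy produced at the shock, a nonlocal elliptic estimate that is uniform in the length, and an iteration mapping that finds the wall together with all the solutions.
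\end{abstract}
\maketitle

\section{Introduction}

In the description of nozzle flow given by Courant and Friedrichs \cite{CF}, a supersonic stream in a divergent nozzle adjusts to a high back pressure through a shock, and the back pressure selects the position of that shock. The mathematical theory of transonic shocks in nozzles has largely been an effort to justify this description for the multidimensional Euler equations.

In this paper we prove that its uniqueness part is false in three dimensions. It fails in nozzles that are arbitrarily close to a cone, among flows that are arbitrarily close to the spherical one. These flows have no separation, stagnation or backflow.

The steady full Euler equations for a polytropic gas with adiabatic exponent $\gamma>1$ are
\begin{equation}\label{euler}
\di(\rho u\otimes u)+\nabla p=0,\qquad \di(\rho u)=0,\qquad \di(\rho Eu)=0,
\end{equation}
where $U=(p,\rho,u)$ is the state, $c^2=\gamma p/\rho$, and $E=\frac12|u|^2+\frac{c^2}{\gamma-1}$. A \emph{background solution} $U_b=(U_b^-,U_b^+;r_b)$ consists of two spherically symmetric outgoing flows, joined by a compressive shock on the sphere $|x|=r_b$. The flow $U_b^-$ is supersonic and is defined for $|x|\ge r^0$, where $r^0<r_b$. The flow $U_b^+$ is subsonic and is defined in a neighborhood of $\{|x|\ge r_b\}$ (cf.\ \cite{CF,Yu}).

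Let $D\subset\Sp$ be a smooth domain whose closure is diffeomorphic to a closed disc. A smooth family of embeddings $\Gamma_t:\Db\to\Sp$ defines the nozzle
\[
\mathcal N=\{\,r\,\Gamma_{\log r}(\omega)\,:\,r^0<r<r^1,\ \omega\in D\,\}.
\]
For $\Gamma_t\equiv\mathrm{id}$ this is the cone over $D$. If $\Gamma$ is $C^1$-close to the identity as a function of $(t,\omega)$, then $\mathcal N$ is strictly divergent: the area of its section by $\{|x|=r\}$ increases strictly with $r$.

\medskip\noindent
\textbf{Problem (P).} Find a shock-front in $\mathcal N$, a supersonic solution $U^-$ of \eqref{euler} ahead of it, and a subsonic solution $U^+$ behind it. They must satisfy the Rankine--Hugoniot conditions and $p^+>p^-$ on the front, the slip condition on the wall, $U^-=U_b^-$ at the entry $|x|=r^0$, and $p^+=p_b^+(r^1)$ at the exit $|x|=r^1$.
\medskip

The known results for divergent nozzles all support uniqueness. Chen and Yuan \cite{CY} proved local uniqueness in a spherical shell under a condition on $U_b$ (the S-Condition), and Liu, Xu and Yuan \cite{LXY} obtained existence under a condition of the same kind. Weng and Xin \cite{WX} and Weng \cite{W} removed such conditions for cylindrical shocks and for the hemispherical shell. For planar and axisymmetric flows see \cite{LiXY,Pa,WXX}, and for a non-isentropic potential model with general cross-section see \cite{BF}. Uniqueness in the large is known for potential flow in divergent nozzles \cite{LY} and, up to translation, for planar Euler flow in straight ducts \cite{FLY}.

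Multiple solutions have been found when the nozzle has both expanding and contracting portions \cite{EGM,FX}, or when an external force changes direction \cite{WY}. Fang, Gao and Xiang \cite{FGX} raised the question whether strict expansion forces uniqueness. They proved that it does for planar nozzles of small opening angle, under a priori conditions on the solution.

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Neumann eigenvalues of the Laplacian on $D$, and set
\[
n(D)=\#\{i\ge1:\lambda_i<12\}.
\]
Our main result is as follows.

\begin{theorem}[Main Theorem]\label{main}
Let $\gamma>1$, let $U_b$ be any background solution, and suppose that $n(D)\ge1$. Let $\varepsilon>0$ and $k\in\mathbb N$. Then for every sufficiently large $r^1$ there is a smooth family $\Gamma$ with
\[
\|\Gamma-\mathrm{id}\|_{C^k([\log r^0,\log r^1]\times\Db)}<\varepsilon,
\]
equal to one fixed embedding for $r\le2r_b$ and for $r$ near $r^1$, such that Problem {\rm(P)} has at least $n(D)+1$ solutions with pairwise distinct shock-fronts. Each solution has the following properties:
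\begin{itemize}
\item[(i)] The front is a graph $r=r_be^{\xi(\omega)}$ with $\|\xi\|_{C^{1,3/4}(\Db)}<\varepsilon$, and $U^-=U_b^-$.
\item[(ii)] $U^+$ is $C^{0,3/4}$ in the closed subsonic region. It is $C^{1,1/4}$ away from the two curves where the wall meets the front and the exit.
\item[(iii)] At every point of the subsonic region,
\[
\frac{|p^+-p_b^+|}{p_b^+}+\frac{|\rho^+-\rho_b^+|}{\rho_b^+}+\frac{|u^+-u_b^+|}{|u_b^+|}<\varepsilon .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\gamma$ and $U_b$ be arbitrary.
\begin{itemize}
\item[(a)] Every circular cone of half-angle $\theta_0\in(\arccos\sqrt{11/15},\frac\pi2)$ is approximated, in the sense of Theorem {\rm\ref{main}}, by strictly divergent nozzles in which Problem {\rm(P)} has at least three solutions.
\item[(b)] For every $N$, every circular cone contains a strictly divergent nozzle in which Problem {\rm(P)} has at least $N$ solutions.
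\end{itemize}
\end{corollary}

The number $12$ arises as follows. Write $\lambda_i=\ell_i(\ell_i+1)$ with $\ell_i\ge0$. A displacement of the front along the $i$-th eigenfunction reaches the exit in two ways. It excites a potential disturbance, whose size relative to the mean flow grows like $r^{\ell_i+1}$. It also changes the entropy, and hence the total pressure, on each streamline. Since the dynamic pressure decays like $r^{-4}$, the relative size of this second effect grows like $r^4$. Thus the modes with $\ell_i<3$, that is $\lambda_i<12$, are felt at a distant exit mainly through the transported entropy.

We show that small ripples of the wall can rearrange the streamlines so that each nonconstant such mode arrives almost orthogonal to all of them. What does arrive is absorbed near the exit by higher modes, whose influence on the front is negligible. After fine tuning of the wall, the back pressure cannot distinguish between several fronts.

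There is no conflict with the local uniqueness theorems above, in which the length is fixed before the size of the perturbation. Theorem \ref{main} shows that, when $\lambda_1<12$, no such theorem for perturbed walls can hold uniformly in the length. Our nozzles are very long and specially tuned. We do not prove that the multiplicity persists on an open set of data, and we make no claim about dynamical stability or about uniqueness in the large in an exact cone.

Several tools are borrowed. The reduction in \S2 combines the substitution principle of Munk and Prim \cite{MP} with the classical Clebsch representation (cf.\ \cite{SW}). The nonlocal elliptic structure of the linearized problem appears in \cite{CY,LXY}, and the favorable sign of the nonlocal term for symmetric backgrounds is the one exploited in \cite{WX,W}. The drift of particles in a slowly and cyclically deformed domain is studied in \cite{VW}, and the steering of particles by harmonic fields in \cite{GH}. We also use an approximation theorem of Brenier and Gangbo \cite{BG}.

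In \S2 we reduce the equations and the jump conditions. In \S3 we construct the rippled wall and a reference flow along it. In \S4 we solve the linearized problem up to finitely many conditions at the exit, and compute those conditions. In \S5 we define the iteration mapping and prove Theorem \ref{main} and Corollary \ref{cor}. Four regularity lemmas are proved in Appendix A.

\section{Reduction of the Equations and of the Jump Conditions}

\subsection{Flows with constant Bernoulli function}
We choose units so that $r_b=1$, the stagnation density of $U_b^+$ is $1$, and $r^2\rho_b^\pm|u_b^\pm|=1$. All flows below have the same constant value of $E$ as $U_b$. Put
\[
\vartheta=\tfrac{\gamma-1}{\gamma}\big(E-\tfrac12|u|^2\big),\qquad \vartheta_0=\tfrac{\gamma-1}{\gamma}E,\qquad \varrho=(\vartheta/\vartheta_0)^{1/(\gamma-1)}.
\]
A state is then described by $u$ and an entropy $S$ through
\begin{equation}\label{state}
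\rho=e^{-S}\varrho,\qquad p=e^{-S}\varrho\,\vartheta,
\end{equation}
and $S=0$ for $U_b^+$. We write $u^\flat$ for the $1$-form of $u$.

\begin{lemma}\label{clebsch}
If $u,S,\eta$ are $C^1$ and
\[
\di(\varrho u)=0,\qquad u\cdot\nabla S=0,\qquad u\cdot\nabla\eta=\vartheta,\qquad du^\flat=d\eta\wedge dS,
\]
then \eqref{state} gives a solution of \eqref{euler}.
\end{lemma}

\begin{proof}
The first two equations give conservation of mass, and hence of energy. By \eqref{state}, $dp/\rho=-\frac12d|u|^2-\vartheta\,dS$. So the momentum equation is $i_u\,du^\flat=\vartheta\,dS$, which follows from the last three equations.
\end{proof}

\subsection{The Rankine--Hugoniot conditions}
Let $t=\log r$, and let $\varphi^\pm(t)$ be the potentials of $u_b^\pm$ with $\varphi^\pm(0)=0$. Since the speed drops across the shock, $\varphi^--\varphi^+$ has a local inverse $\Xi$ with $\Xi(0)=0$ and $\Xi'(0)>0$.

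On a front $t=\xi(\omega)$ close to the unit sphere, the normal Mach number of $U_b^-$ is $M^-(\xi)(1+|\nabla\xi|^2)^{-1/2}$, where the Mach number $M^-$ satisfies $dM^-/dt>0$. The Rankine--Hugoniot conditions determine a unique compressed state behind the front. Its entropy is a smooth function $\mathcal S(\xi,|\nabla\xi|^2)$ with $\mathcal S(0,0)=0$. The entropy jump has positive derivative with respect to the normal Mach number when that number exceeds $1$, so
\[
\kappa:=\p_\xi\mathcal S(0,0)\,\Xi'(0)>0 .
\]

\begin{lemma}\label{RH}
Let $\xi$ be small in $C^1$. Suppose that a state \eqref{state} on the front is close to $U_b^+(1)$, has the same tangential velocity and normal mass flux as $U_b^-$, and has $S=\mathcal S(\xi,|\nabla\xi|^2)$. Then the Rankine--Hugoniot conditions hold and $p^+>p^-$.
\end{lemma}

\begin{proof}
The given state and the compressed state have the same $E$, entropy, tangential velocity and normal mass flux. With the first three fixed, the normal mass flux has derivative $\rho(1-u_n^2/c^2)>0$ with respect to the normal velocity $u_n$. So the two states coincide.
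\end{proof}

\subsection{The flux on a cylinder}
We work on $\R\times\Db$ with the product metric, to which $\nabla$ and $\di$ now refer. The \emph{wall} is $\R\times\p D$, and $\nu$ is its outer normal. Vector fields are written $F=F^t\p_t+F^\omega$.

Let $X$ be a diffeomorphism of a part of the cylinder into $\R^3$. Let $G$ be the pulled-back Euclidean metric and $\sqrt G$ the Jacobian of $X$. For $V=X^*u^\flat$ define the \emph{flux}
\[
\cJ(X,V)=\sqrt G\,\varrho\,G^{-1}V .
\]
Then $\di(\varrho u)=0$ is equivalent to $\di\cJ=0$, and the slip condition to $\cJ\cdot\nu=0$. In the subsonic range, $\varrho\vartheta$ is a smooth function of $|\varrho u|^2$. Hence $\sqrt G\varrho\vartheta$ can be written as a function $\mathcal R(X,\cJ)$, and the equation for $\eta$ becomes $\cJ\cdot\nabla\eta=\mathcal R(X,\cJ)$.

For $X=e^t\omega$ and $V=d\varphi^+$ we have $\cJ=\p_t$. The corresponding $\eta=\eta_b(t)$ is given by $\eta_b'=e^{3t}\varrho\vartheta$ and $\eta_b(0)=0$. The derivative of $\cJ$ with respect to $V$ is $\A_0=\operatorname{diag}(a,b,b)$, where
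\[
b=e^t\varrho,\qquad a=b\,(1-|u_b^+|^2/c^2).
\]
We also put $h=a\eta_b'>0$. Together with their derivatives,
\begin{equation}\label{coef}
e^{-t}a-1,\qquad e^{-t}b-1,\qquad e^{-4t}h-\vartheta_0\qquad\text{are }O(e^{-4t}).
\end{equation}

We need two facts about the flux of the radial flow in other coordinates. First, it is exactly $\p_t$ if $X=e^{t+\xi(t,\omega)}\omega$. Second, let $X=e^t\exp(B_t)(\omega)$, where $\exp(B_t)$ is the time-one flow of a smooth vector field $B_t$ on $\Sp$. Then the flux is
\begin{equation}\label{FB}
\p_t+F_B+O(|B|^2),\qquad F_B:=(\di B)\,\p_t-\p_tB .
\end{equation}
Both facts hold because the flux $2$-form of the radial flow is the area form of $\Sp$. Note that $\di F_B=0$.

\subsection{The modes of the cross-section}
We may assume that $12$ is not an eigenvalue. To see this, let $z$ be a stereographic coordinate near $\Db$, and let $D_s$ be the image of $D$ under $z\mapsto sz$. Then $12$ is an eigenvalue of $D_s$ exactly when the Neumann problem
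\[
-\Delta_zf=48s^2(1+s^2|z|^2)^{-2}f\quad\text{in }D
\]
has a nonzero solution. There is none for small $s>0$, since $\lambda_1(D_s)\to\infty$ as $s\to0$. By the analytic Fredholm theorem, the exceptional values of $s$ are discrete. We replace $D$ by $D_s$ for a nonexceptional $s$ close to $1$. This does not decrease $n(D)$.

Write $n=n(D)$, and fix $\mu\in(0,1)$ with $\mu<\ell_1$ and $3+\mu<\ell_{n+1}$. Let $\langle f,g\rangle=|D|^{-1}\int_Dfg$, and let $Y_0=1,Y_1,Y_2,\dots$ be orthonormal Neumann eigenfunctions. Let $\Pi$ be the orthogonal projection onto $\mathcal E=\operatorname{span}\{Y_0,\dots,Y_n\}$.

\begin{lemma}\label{bump}
For $1\le i\le n$ let $\psi_i\not\equiv0$ solve $\psi_i''+\psi_i'=\lambda_i\psi_i$, with $\psi_i=\psi_l$ whenever $\lambda_i=\lambda_l$. Let $I$ be an open interval. On smooth fields $B$ with compact $t$-support in $I$, define
\[
\Lambda_i(B)=\int\langle F_B,\nabla(\psi_iY_i)\rangle\,dt .
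\]
Then $(\Lambda_1,\dots,\Lambda_n)$ maps onto $\R^n$.
\end{lemma}

\begin{proof}
Integration by parts gives $|D|\Lambda_i(B)=\int_{I\times\p D}\psi_i'\,Y_i\,B\cdot\nu$. So it suffices to show that the functions $\psi_i'Y_i$ are linearly independent on $I\times\p D$. For distinct eigenvalues the $\psi_i'$ are independent, being nonzero eigenfunctions of $\p_t^2+\p_t$. Within one eigenspace the boundary values are independent, since an eigenfunction with zero Cauchy data vanishes by unique continuation.
\end{proof}

\section{A Nozzle that Rearranges the Streamlines}

\subsection{The target rearrangements}
We use the following theorem of Brenier and Gangbo \cite{BG}. Every Lebesgue-measure-preserving map of the unit square is an $L^1$ limit of time-one maps of smooth, time-dependent, divergence-free vector fields with compact support in the open square.

\begin{lemma}\label{target}
There are a number $\alpha_0>0$ and a smooth function $H(\alpha,\tau,\omega)$ with the following properties. The parameter $\alpha$ ranges over $\mathcal A=[-\alpha_0,\alpha_0]^{n\times n}$, and the support in $(\tau,\omega)$ lies in a fixed compact subset of $(0,1)\times D$. The time-one map $\Psi_\alpha$ of $\nabla^\perp H$ satisfies
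\[
|\langle Y_i\circ\Psi_\alpha,Y_l\rangle-\alpha_{il}|\le\alpha_0/8,\qquad1\le i,l\le n .
\]
\end{lemma}

\begin{proof}
By \cite{DM}, there is a diffeomorphism of $\Db$ onto a round disc that preserves normalized area. This gives polar coordinates $(I,\theta)\in(0,1)\times\R/\mathbb Z$ in which the normalized area is $dI\,d\theta$. Up to a null set, they identify $D$ with the open unit square.

Choose a measure-preserving Borel map $I\mapsto(\omega_1,\omega_1',\omega_2,\omega_2')$ from $(0,1)$ to $D^4$. For $j=1,2$ let $s_j(I,\theta)=\omega_j(I)$ if $0\le\theta<\frac12$, and $s_j(I,\theta)=\omega_j'(I)$ otherwise. The maps $s_j:D\to D$ preserve measure. The bounded functions
\[
w_{il}(I)=\big(Y_i(\omega_2)-Y_i(\omega_2')\big)\big(Y_l(\omega_1)-Y_l(\omega_1')\big)
\]
are orthogonal in $L^2(0,1)$, and each has squared norm $4$.

For a function $w(I)$ with $|w|\le1$, let $R_w(I,\theta)=(I,\theta+\frac{1-w(I)}4)$. This rotation keeps a set of measure $(1+w)/4$ of each half circle in that half circle. Since the $Y_i$ have mean zero, we obtain
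\[
\langle Y_i\circ s_2\circ R_w,\,Y_l\circ s_1\rangle=\frac14\int_0^1w\,w_{il}\,dI .
\]
For $w=\sum\alpha_{il}w_{il}$ the right side equals $\alpha_{il}$. Fix $\alpha_0$ so that $\alpha_0\sum\|w_{il}\|_\infty\le1$.

Now mollify the $w_{il}$, and multiply $1-w$ by a cutoff with compact support in $(0,1)$. Replace $s_j$ by a time-one map $g_j$ given by the theorem above. The resulting change in the pairing can be made as small as we wish, uniformly in $\alpha$. Put $\Psi_\alpha=g_2\circ R_w\circ g_1^{-1}$. Each factor is generated by a compactly supported Hamiltonian, and we concatenate the three in time.
\end{proof}

\subsection{Realization by an incompressible potential flow}
We may assume that $k\ge5$ in Theorem \ref{main}. Call a vector field $J$ on $\R\times\Db$ \emph{admissible} if it is divergence free, is tangent to the wall, and satisfies $\langle J^t,1\rangle=1$.

\begin{proposition}\label{mixer}
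For small $\sigma>0$ let $L=1+\sigma^{-4}$. For $\alpha\in\mathcal A$ there are embeddings $\Gamma^\alpha_t$, equal to the identity for $t\notin(0,L)$, and a function $\phi^\alpha$ on $\R\times\Db$, with the following properties. Both are smooth in $(t,\omega)$ and, with their derivatives, continuous in $\alpha$.
\begin{itemize}
\item[(a)] $\|\Gamma^\alpha-\mathrm{id}\|_{C^k}+\|e^t\nabla\phi^\alpha\|_{C^k}\le C\sigma$, with $C$ independent of $\sigma$.
\item[(b)] In the coordinates $X=e^t\Gamma_t^\alpha(\omega)$, the field $J^\alpha=\sqrt G\,G^{-1}d(-e^{-t}+\phi^\alpha)$ is admissible.
\item[(c)] $\phi^\alpha=O(e^{(3+\mu)t})$ as $t\to-\infty$, and $\phi^\alpha=\mathrm{const}+O(e^{-(1+\mu)t})$ as $t\to+\infty$. These bounds hold with derivatives, uniformly in $\alpha$.
\item[(d)] Following the streamlines of $J^\alpha$ from $t=-\infty$ to $t=+\infty$ defines an area-preserving diffeomorphism $\Phi_\alpha$ of $\Db$, and
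\[
|\langle Y_i\circ\Phi_\alpha,Y_l\rangle-\alpha_{il}|\le\alpha_0/4,\qquad1\le i,l\le n .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The proof has five steps. Orders of magnitude refer to the space $\mathcal C$ of bounded $C^{k,1/2}$ fields on $\R\times\Db$.

\medskip
\emph{Step 1. The Neumann problem in the cone.} There is a bounded linear operator $\mathcal G:F\mapsto e^t\nabla\phi$ on $\mathcal C$ such that $\p_t+F+e^t\nabla\phi$ is admissible. Indeed, the mean of $\phi$ is determined, up to a constant, by $e^t\langle\p_t\phi,1\rangle=-\langle F^t,1\rangle$. For the mean-free part, split $F$ into pieces supported in $|t-j|<1$, $j\in\mathbb Z$. By the Lax--Milgram theorem and the Poincar\'e inequality on $D$, each piece gives a finite-energy solution of $L^2$ size $O(e^{-j})$ near $t=j$. By separation of variables, this solution is $O(e^{-j+\ell_1(t-j)})$ for $t<j$ and $O(e^{-j-(\ell_1+1)(t-j)})$ for $t>j$. The sum is $O(e^{-t})$, and the Schauder estimates give the claim.

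\medskip
\emph{Step 2. The ripples.} Let $m(z)$ be the density of the area form in the stereographic coordinate $z$. For a holomorphic polynomial $f$, the fields $\nabla^\perp\operatorname{Re}f$ and $\nabla^\perp\operatorname{Im}f$ are gradients of harmonic functions. Their Lie bracket is $\pm\nabla^\perp(|f'|^2/m)$, with a sign fixed by the orientation.

By polarization, every real polynomial in $z,\bar z$ is a real linear combination of functions $|f'|^2$. Using a partition of unity in $(\alpha,\tau)$, we can therefore approximate $H$ in $C^2(\Db)$, uniformly in $(\alpha,\tau)$, by a finite sum
\[
\widetilde H=\sum_{j\ge1}c_j(\alpha,\tau)\,|f_j'|^2/m .
\]
Here the $c_j$ are smooth and vanish near $\tau=0,1$. Let $\zeta\in C_c^\infty(0,1)$ equal $1$ on their supports, and define
\[
Z(\alpha,\tau,s,\cdot)=\sum_j\Big(\zeta(\tau)\cos(js)\,\nabla^\perp\operatorname{Re}f_j\pm\frac{2c_j}{j}\sin(js)\,\nabla^\perp\operatorname{Im}f_j\Big).
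\]
The mean of $\frac12[Z,\p_sZ]$ over a period in $s$ is $\nabla^\perp\widetilde H$.

Let $\mathbb P$ be the Leray projection onto divergence-free fields on $D$ tangent to $\p D$. It is bounded on $C^{0,1/2}$ and fixes $\nabla^\perp H$. By Gronwall's inequality, we can fix $\widetilde H$ so that the time-one map of $\mathbb P\nabla^\perp\widetilde H$ satisfies the inequality in Lemma \ref{target} with $\alpha_0/6$ in place of $\alpha_0/8$.

For $1\le t\le L$ we set
\[
\Gamma_t=\exp(\sigma Z),\qquad s=\sigma^2t,\qquad\tau=\sigma^4(t-1).
\]
These maps preserve area. Taylor expansion gives
\begin{equation}\label{drift}
\p_t\Gamma_t\circ\Gamma_t^{-1}=\sigma^3\p_sZ-\tfrac12\sigma^4[Z,\p_sZ]+O(\sigma^5).
\end{equation}

\medskip
\emph{Step 3. An approximate potential.} Let $v$ be the pull-back of \eqref{drift} by $\Gamma_t$. For a potential $\varphi$, the field $J=\sqrt GG^{-1}d\varphi$ has components
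\[
J^t=e^t(\p_t\varphi-v\cdot\nabla\varphi),\qquad J^\omega=e^t\,\Gamma_t^*\nabla_\omega(\varphi\circ\Gamma_t^{-1})-J^tv .
\]
Define $w_1$ and $w_2$ by
\[
\nabla_\omega w_1=\p_sZ,\qquad \nabla_\omega w_2=\tfrac12(\mathbb P-1)[Z,\p_sZ],
\]
normalized so that $w_1\circ\Gamma_t$ and $w_2$ have mean zero on $D$. Put $w=\sigma^3w_1\circ\Gamma_t+\sigma^4w_2$, extended by zero outside $[1,L]$, and $\varphi_{\rm ap}=e^{-t}(w-1)$. Since $\p_tw=O(\sigma^5)$, the field $J$ of $\varphi_{\rm ap}$ is $J_*+O(\sigma^5)$, where
\[
J_*=(1-w)\,\p_t+\tfrac12\sigma^4\,\mathbb P[Z,\p_sZ]+\nabla_\omega w_3 .
\]
Here $w_3=O(\sigma^5)$ solves $\Delta_\omega w_3=\p_tw$ with $\p_\nu w_3=0$. The field $J_*$ is admissible.

\medskip
\emph{Step 4. The exact potential.} For $0<t<1$ let $\Gamma_t=\exp(B_t)$, where $B=\sum_{i=1}^n\beta_iB^i$ and $|\beta|\le\sigma$. The fields $B^i$ have compact $t$-support in $(0,1)$ and are chosen below. By \eqref{FB}, the field $J$ of $\varphi_{\rm ap}$ is now $J_*+F$, with $F=F_B+O(|\beta|^2)+O(\sigma^5)$.

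Write $\sqrt GG^{-1}=e^t(1+P)$, so that $P=O(\sigma)$. Define $\phi_1$ by
\[
e^t\nabla\phi_1=(1-\mathcal GP)^{-1}\mathcal GF .
\]
Then $\phi=e^{-t}w+\phi_1$ satisfies (a) and (b). Separation of variables gives the second half of (c). After subtracting a constant, it also gives
\[
\phi=\sum_{i\ge1}a_i(\alpha,\beta)\,e^{\ell_it}\,Y_i\qquad\text{for }t<0 .
\]

For the potential of $\mathcal GF_B$, Green's formula with $\psi_i=e^{-(\ell_i+1)t}$ shows that the corresponding coefficients are $-\Lambda_i(B)/(2\ell_i+1)$. By Lemma \ref{bump}, we can choose the $B^i$, independently of $\sigma$, so that they equal $\beta_i$ for $1\le i\le n$. Then the vector $(a_1,\dots,a_n)$ is $O(\sigma^5)$ at $\beta=0$, and its Jacobian matrix in $\beta$ is $1+O(\sigma)$ for $|\beta|\le\sigma$. By the contraction principle it has a zero $\beta(\alpha)=O(\sigma^5)$, continuous in $\alpha$. This choice defines $\Gamma^\alpha$ and $\phi^\alpha$, and gives the first half of (c).

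\medskip
\emph{Step 5. The streamlines.} We have $J^\alpha=J_*+O(\sigma^5)$, and the error decays exponentially away from $[0,L]$. Hence $\Phi_\alpha$ is a well-defined diffeomorphism. It preserves area because $J^\alpha$ is divergence free and tends to $\p_t$ at both ends.

Outside $[1,L]$ the streamlines move by $O(\sigma^5)$ in $\omega$. Inside, they satisfy
\[
\frac{d\omega}{d\tau}=\tfrac12\,\mathbb P[Z,\p_sZ]\big(\alpha,\tau,\sigma^2+\sigma^{-2}\tau,\omega\big)+O(\sigma).
\]
By the classical averaging theorem, $\Phi_\alpha$ converges to the time-one map of $\mathbb P\nabla^\perp\widetilde H$ as $\sigma\to0$, uniformly in $\alpha$ and $\omega$. This proves (d).
\end{proof}

\subsection{The reference flow}
Let $T=\log r^1$, $\Omega=[0,T]\times\Db$, and $t_1=T-\sqrt T$. From now on, $o(1)$ refers to $T\to\infty$ with $\sigma$ fixed, and all estimates are uniform in $\alpha$. We place the ripples at $t=t_1$ by setting
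\[
\bar X=e^t\,\Gamma^\alpha_{t-t_1}(\omega),\qquad\phi^T=e^{-t_1}\phi^\alpha(t-t_1,\omega),\qquad J^\sharp=J^\alpha(t-t_1,\omega).
\]

Define $\bar\varphi=\varphi_1(t)+\varphi_2(t,\omega)$ as follows, using translates of fixed cutoff functions of $t$.
\begin{itemize}
\item We take $\varphi_1(0)=0$. The derivative $\varphi_1'$ equals $e^{-t}$ on $[t_1,t_1+L]$, equals $(\varphi^+)'$ outside $[t_1-1,t_1+L+1]$, and is a convex combination of the two in between.
\item The function $\varphi_2$ equals $\phi^T$ on $[T/2+1,T-4]$. It is cut off to $0$ for $t\le T/2$, and to the constant $\phi^T(+\infty)$ for $t\ge T-3$.
\end{itemize}
Let $\bar J=\cJ(\bar X,d\bar\varphi)$ and $\A=\p_V\cJ(\bar X,d\bar\varphi)$. All cutoffs take place where the wall is conical, so $\bar J$ is tangent to the wall. Define $\bar y:\Omega\to\Db$ and $\bar\eta:\Omega\to\R$ by
\[
\bar J\cdot\nabla\bar y=0,\qquad\bar J\cdot\nabla\bar\eta=\mathcal R(\bar X,\bar J),\qquad\bar y(0,\omega)=\omega,\qquad\bar\eta(0,\omega)=0 .
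\]

\begin{lemma}\label{ref}
The reference flow has the following properties.
\begin{itemize}
\item[(a)] For $t\le T/2$ and for $t\ge T-3$, we have $\bar J=\p_t$, $\A=\A_0$ and $\p_t\bar\eta=\eta_b'$. For $t\le T/2$ we also have $\bar y=\omega$ and $\bar\eta=\eta_b$.
\item[(b)] $\|\bar J-\p_t\|_{C^2}+\|e^{-t}(\A-\A_0)\|_{C^2}\le C\sigma+o(1)$, with $C$ independent of $\sigma$.
\item[(c)] $\|e^{4(T-t)}(\bar J-J^\sharp)\|_{C^2(\Omega)}=o(1)$.
\item[(d)] The quantities $\int_0^T\|\bar J^\omega\|_{C^3(\Omega\cap\{|t-s|\le1\})}\,ds$, $\|\bar y\|_{C^3}$ and $\|e^{-3t}\bar\eta\|_{C^3}$ are bounded independently of $T$.
\item[(e)] Uniformly for $t\ge T-\frac12\sqrt T$, we have $\bar y=\Phi_\alpha^{-1}+o(1)$, $e^{-t}\A=1+o(1)$, and $e^{-3t}\nabla\bar\eta=\vartheta_0\p_t+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the construction and \eqref{coef}.

For (c) we use Proposition \ref{mixer}(c). The difference $\bar J-J^\sharp$ is $O(e^{(4+\mu)(t-t_1)})$ for $t\le T/2+1$, and $O(e^{-\mu\sqrt T})$ for $t\ge T-4$. In between it is caused only by compressibility. It is $O(e^{-4t})\,O(e^{4(t-t_1)})$ for $t\le t_1-1$ and $O(e^{-4t})$ afterwards, hence $O(e^{-4t_1})$ in both cases. Since $T-t_1=\sqrt T$, each of these bounds is $o(e^{4(t-T)})$ on its range.

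The first bound in (d) holds because $\bar J^\omega$ decays exponentially away from $[t_1,t_1+L]$. The other two follow by Gronwall's inequality.

The limit of $\bar y$ in (e) follows from (c) and (d), and that of $\A$ from Proposition \ref{mixer}(c). For $t\ge t_1+L$ we have
\[
\bar J\cdot\nabla\big(\bar\eta-\tfrac13\vartheta_0e^{3t}\big)=O(e^{3t-\mu(t-t_1)})\quad\text{in }C^1 .
\]
Integration gives the same bound for $\bar\eta-\frac13\vartheta_0e^{3t}$, and hence the last limit.
\end{proof}

\section{A Nonlocal Elliptic Problem in a Long Nozzle}

\subsection{Function spaces}
The velocity cannot be expected to be $C^1$ at the edges $\{0,T\}\times\p D$ (cf.\ \cite{W}). We use a norm that allows a singularity there, but keeps one derivative along the edges.

Let $\mathsf d(x)$ be the minimum of $1$ and the distance from $x\in\Omega$ to the edges. Let $\p_\parallel$ be a smooth vector field on $\Db$ which, near $\p D$, is the unit tangent field of the curves parallel to $\p D$. For $s\in[0,T]$ let $\Omega_s=\Omega\cap\{|t-s|\le1\}$, and define
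\begin{align*}
|f|_s={}&\|f\|_{C^{0,3/4}(\Omega_s)}+\|\p_\parallel f\|_{C^{0,1/4}(\Omega_s)}+\sup_{\Omega_s}\mathsf d^{1/4}|\nabla f|\\
&+\sup_{x,x'\in\Omega_s}\min\{\mathsf d(x),\mathsf d(x')\}^{1/2}\,\frac{|\nabla f(x)-\nabla f(x')|}{|x-x'|^{1/4}} .
\end{align*}
Tensors are measured through their components in the coordinates $(t,z)$. This norm defines a Banach algebra, which contains $C^{1,1/4}(\Omega_s)$ and is stable under composition with smooth functions. Put
\[
\|f\|_m=\sup_se^{-ms}|f|_s,\qquad\|\chi\|_m'=\|\chi\|_m+\|\nabla\chi\|_m,\qquad\chi^0=\chi(0,\cdot).
\]
All constants below are independent of $T$ and $\alpha$.

\subsection{The local problem}
For the modes in $\mathcal E$ we impose two conditions at the front and none at the exit. Given $Y\in\mathcal E$, a vector field $F$ and a function $g$ on $\Omega$, consider
\begin{equation}\label{local}
\left\{\begin{aligned}
&\di(\A\nabla\chi+F)=0\ \text{ in }\Omega,\qquad(\A\nabla\chi+F)\cdot\nu=0\ \text{ on the wall},\\
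&a\,\p_t\chi=g\ \text{ on }t=0,\qquad\Pi\chi^0=Y,\\
&(1-\Pi)(a\,\p_t\chi-g)=0\ \text{ on }t=T .
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{loc}
Let $\sigma$ be small and $T$ large. For $m=3$ and $m=3+\mu$, problem \eqref{local} has a unique solution, and
\[
\|\chi\|_m'\le C\big(|Y|+\|F\|_{m+1}+\|g\|_{m+1}\big).
\]
The same holds with $\A_0$ in place of $\A$.
\end{lemma}

\begin{proof}
The problem with $\A_0$ does not involve $\sigma$. By Lemma \ref{ref}(b) and a Neumann series, it suffices to treat that problem. Normalize the data to have norm $1$. Let $f_i=\langle\chi,Y_i\rangle$ and $w_i=af_i'+\langle F^t,Y_i\rangle$. Then
\[
w_i'=\lambda_ibf_i+\langle F^\omega,\nabla Y_i\rangle .
\]

For $i\le n$ this is an initial value problem for $(f_i,e^{-t}w_i)$ with source $O(e^{mt})$. By \eqref{coef}, its matrix differs by $O(e^{-4t})$ from a constant matrix with eigenvalues $\ell_i$ and $-\ell_i-1$. Since $\ell_i<m$, we get $|f_i|+|f_i'|\le Ce^{mt}$.

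The part $(1-\Pi)\chi$ is given by the Lax--Milgram theorem in $\{v\in H^1(\Omega):\Pi v=0\}$. Split the data into pieces supported in $|t-j|<1$, $j\in\mathbb Z$. By the energy estimate, the solution for the $j$-th piece has $H^1$ size $O(e^{mj})$ near $t=j$.

To the right of the support, $|f_i|$ is nonincreasing, because $(af_if_i')'\ge0$ and $f_i'(T)=0$. To the left, $f_i$ is a multiple of the positive solution $v_i$ of
\[
(av_i')'=\lambda_ibv_i,\qquad v_i(0)=1,\qquad v_i'(0)=0 .
\]
The Riccati equation for $av_i'/v_i$ shows that $v_i'/v_i$ increases with $\lambda_i$ and tends to $\ell_i$ as $t\to\infty$. Fix $m'\in(3+\mu,\ell_{n+1})$. Then $v_i(t)\le Ce^{m'(t-t')}v_i(t')$ for $t\le t'$, uniformly in $i>n$. Summing over the pieces,
\[
\|(1-\Pi)\chi\|_{L^2(\Omega_s)}\le C\sum_{j\le s}e^{mj}+C\sum_{j>s}e^{mj+m'(s-j)}\le Ce^{ms}.
\]
Lemma \ref{edge} now gives the estimate. At $t=T$ it is applied with the datum $g+\Pi(a\p_t\chi-g)$, whose second term was bounded above.
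\end{proof}

We now fix $\sigma$ so small that Lemma \ref{loc} holds and that the bounds $C\sigma$ in \S3 are small compared with $\varepsilon$. Constants may depend on $\sigma$ from here on.

Comparing the two weights in Lemma \ref{loc} shows that distant sources hardly affect the front. If $Y=0$, $g=0$, and $F$ vanishes for $t\le T/2$, then
\begin{equation}\label{far}
\|\chi^0\|_{C^{1,3/4}(\Db)}\le C\|F\|_{4+\mu}\le Ce^{-\mu T/2}\|F\|_4 .
\end{equation}

\subsection{The nonlocal problem}
To first order, a perturbation $\chi$ of the potential produces the entropy $\kappa\chi^0$ on the front, and this entropy is carried along the streamlines. Accordingly, define
\[
\cL\chi=\A\big(\nabla\chi-\kappa\,(\chi^0\circ\bar y)\,\nabla\bar\eta\big),
\]
and consider
\begin{equation}\label{nonlocal}
\left\{\begin{aligned}
&\di(\cL\chi+F)=0\ \text{ in }\Omega,\qquad(\cL\chi+F)\cdot\nu=0\ \text{ on the wall},\\
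&a\,\p_t\chi-(h+1)\kappa\chi^0=g\ \text{ on }t=0,\qquad\Pi\chi^0=Y,\\
&(1-\Pi)(a\,\p_t\chi-g)=0\ \text{ on }t=T .
\end{aligned}\right.
\end{equation}
The omitted part of the exit condition is measured by the \emph{defects}
\[
\cD_i=\frac{12-\lambda_i}{12\kappa\vartheta_0}\,e^{-4T}\,\big\langle(a\,\p_t\chi-g)|_{t=T},\,Y_i\big\rangle,\qquad0\le i\le n .
\]

To adjust them we add a bump to the wall near the exit. Let $\psi_i$ solve
\[
\psi_i''+\psi_i'=\lambda_i\psi_i,\qquad\psi_i(0)=1,\qquad\psi_i'(0)=0 .
\]
By Lemma \ref{bump}, choose new fields $B^1,\dots,B^n$, with compact $t$-support in $(-2,-1)$, such that
\[
\Lambda_i(B^l)=\frac{12\kappa\vartheta_0}{12-\lambda_i}\,\delta_{il},\qquad1\le i,l\le n .
\]
For $\beta\in\R^n$ write $B=\sum\beta_lB^l(t-T,\omega)$, and set $\beta_0=0$. Note that $\Lambda_0=0$, because $\psi_0Y_0\equiv1$.

\begin{proposition}\label{linear}
For large $T$, problem \eqref{nonlocal} has a unique solution, and
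\begin{equation}\label{linest}
\|\chi\|_3'+\|\cL\chi\|_4+\max_i|\cD_i|\le C\big(|Y|+\|F\|_4+\|g\|_4\big).
\end{equation}
If $g=0$ and $F=e^{4T}F_B$, then, uniformly for bounded $Y$ and $\beta$,
\begin{equation}\label{defect}
\cD_i=\langle Y_i\circ\Phi_\alpha,Y\rangle+\beta_i+o(1),\qquad0\le i\le n .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The feedback operator.} For $v\in C^{1,1/4}(\Db)$, let $\cK v$ be the trace $\chi^0$ of the solution of \eqref{local} with
\[
Y=0,\qquad F=-(v\circ\bar y)\A\nabla\bar\eta,\qquad g|_{t=0}=(h(0)+1)v,\qquad g|_{t=T}=0 .
\]
Define $\cK_0$ in the same way, with the matrix $\A_0$ and $F=-hv\,\p_t$. By Lemmas \ref{ref} and \ref{loc}, both operators are bounded from $C^{1,1/4}$ to $C^{1,3/4}$, uniformly in $T$. The difference of the two solutions solves \eqref{local} with a source that vanishes for $t\le T/2$. Hence \eqref{far} gives $\|\cK-\cK_0\|=o(1)$.

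\medskip
\emph{Step 2. The sign of $\cK_0$.} The operator $\cK_0$ is diagonal in the basis $\{Y_i\}$ and vanishes on $\mathcal E$. For $i>n$ we have $\cK_0Y_i=f(0)Y_i$, where $f$ and $w=af'-h-1$ satisfy
\[
f'=\frac{w+h+1}a,\qquad w'=\lambda_ibf,\qquad w(0)=0,\qquad f'(T)=0 .
\]
If $f(0)\ge0$, then $f$ and $w$ remain nonnegative, and $f'(T)>0$. Therefore $f(0)<0$. It follows that $\|v\|_{L^2}\le\|(1-\kappa\cK_0)v\|_{L^2}$.

Let $v-\kappa\cK_0v=v_1$. Interpolation between $C^{1,3/4}$ and $L^2$ gives
\[
\|\kappa\cK_0v\|_{C^{1,1/4}}\le\tfrac12\|v\|_{C^{1,1/4}}+C\|v-v_1\|_{L^2}.
\]
So $\|v\|_{C^{1,1/4}}\le C\|v_1\|_{C^{1,1/4}}$. Since $\cK_0$ is compact, $1-\kappa\cK_0$ has a uniformly bounded inverse on $C^{1,1/4}$. By Step 1, so does $1-\kappa\cK$ for large $T$.

\medskip
\emph{Step 3. Solvability.} Let $\chi_*$ solve \eqref{local} with the data $(Y,F,g)$. Problem \eqref{nonlocal} is equivalent to the equation $(1-\kappa\cK)\chi^0=\chi_*^0$. Together with Lemma \ref{loc}, this gives existence, uniqueness and \eqref{linest}.

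\medskip
\emph{Step 4. The defects.} Let $g=0$ and $F=e^{4T}F_B$. The solution of \eqref{local} with matrix $\A_0$ and data $(Y,0,0)$ has trace $Y$. By \eqref{far}, $\chi_*^0=Y+o(1)$. Since $\cK_0Y=0$, we obtain $\chi^0=Y+o(1)$. Let $t_2=T-\frac12\sqrt T$. For $t\ge t_2$, Lemma \ref{ref}(e) gives
\[
\cL\chi=e^t\nabla\chi-\kappa\vartheta_0e^{4t}\,(Y\circ\Phi_\alpha^{-1})\,\p_t+o(e^{4t}).
\]

Multiply the equation by $\psi_i(t-T)Y_i$ and integrate over $t_2<t<T$. We have $|\psi_i(t)|+|\psi_i'(t)|\le Ce^{-(\ell_i+1)t}$ for $t\le0$, and $\ell_i+1<4$. So the remainder above and the boundary terms at $t_2$ contribute $o(e^{4T})$. What is left is
\[
e^{-4T}\langle a\,\p_t\chi|_{t=T},Y_i\rangle=4\kappa\vartheta_0\,\langle Y\circ\Phi_\alpha^{-1},Y_i\rangle\int_{-\infty}^0e^{4t}\psi_i\,dt+\sum_l\beta_l\Lambda_i(B^l)+o(1).
\]
The equation for $\psi_i$ gives $\int_{-\infty}^0e^{4t}\psi_i\,dt=3/(12-\lambda_i)$. Since $\Phi_\alpha$ preserves area, \eqref{defect} follows.
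\end{proof}

\section{An Iteration Mapping and the Proof of the Main Theorem}

We look for $n+1$ solutions at once, together with the parameters $(\alpha,\beta)$ of their common wall.

\subsection{The iteration set}
We shall choose a constant $K$, then a small $\delta>0$, and then a large $T$. Put $\delta_T=\delta e^{-4T}$. Let $\mathcal O$ be the set of pairs $(\chi,j)$, where $\chi$ is a function and $j$ is a vector field on $\Omega$, such that
\[
\|\chi\|_3'+\|j\|_4\le K\delta_T,\qquad j\cdot\nu=0\ \text{ on the wall},\qquad\p_\nu\chi^0=0\ \text{ on }\p D .
\]
The iteration set consists of all
\[
\big(\alpha,\beta,(c_l,\chi_l,j_l)_{0\le l\le n}\big)\quad\text{with}\quad|\alpha_{il}|,\,|\beta_i|,\,|c_l|\le\alpha_0,\qquad(\chi_l,j_l)\in\mathcal O .
\]
It is convex. It is compact when $\mathcal O$ carries the topology of $C^1\times C^0$.

The candidate nozzle is defined by $\Gamma_t=\Gamma^\alpha_{t-t_1}$ for $t\le T-3$, and by $\Gamma_t=\exp(\delta B_t)$ for $t\ge T-3$. In \S5.2 and \S5.3 we fix $l$ and omit it from the notation. The constants there may depend on $K$, but not on $\delta$.

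\subsection{The candidate front, entropy and velocity}
Let $\zeta_0(t)$ be a cutoff that equals $1$ near $t=0$ and vanishes for $t\ge1$. Define
\[
\xi=\zeta_0(t)\,\Xi(\chi),\qquad X=e^{t+\xi}\,\Gamma_t(\omega),\qquad J=\bar J+j .
\]
Then $X$ maps $\Omega$ diffeomorphically onto the part of the nozzle behind the front $r=e^{\xi^0}$. Solve
\begin{equation}\label{transport}
J\cdot\nabla y=0,\qquad J\cdot\nabla\eta=\mathcal R(X,J),\qquad y(0,\omega)=\omega,\qquad\eta(0,\omega)=0 .
\end{equation}
The differences from the reference flow satisfy
\[
J\cdot\nabla(y-\bar y)=-j\cdot\nabla\bar y,\qquad J\cdot\nabla(\eta-\bar\eta)=\mathcal R(X,J)-\mathcal R(\bar X,\bar J)-j\cdot\nabla\bar\eta .
\]
The right sides are $O(\delta_T)$ in the norms $\|\cdot\|_4$ and $\|\cdot\|_7$, respectively. Also $\int_0^T|j|_s\,ds\le K\delta$. So Lemmas \ref{ref} and \ref{trans} give
\begin{equation}\label{yeta}
\|y-\bar y\|_{C^{1,1/4}(\Omega_s)}\le C\delta,\qquad\|\eta-\bar\eta\|_{C^{1,1/4}(\Omega_s)}\le C\delta_Te^{7s}.
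\end{equation}

The candidate entropy is
\[
S=S^0\circ y,\qquad S^0=\mathcal S(\xi^0,|\nabla\xi^0|^2).
\]
Although $\xi^0$ need not be $C^2$ up to $\p D$, Lemma \ref{trace} shows that
\[
\|S^0-\kappa\chi^0\|_{C^{1,1/4}(\Db)}\le C\delta_T^2 .
\]
The function $(\nabla\chi^0)\circ y-(\nabla\chi^0)\circ\bar y$ is $O(\delta_T\delta^{3/4})$ in $C^0$ and $O(\delta_T)$ in $C^{0,3/4}$. By interpolation it is $O(\delta_T\delta^{1/2})$ in $C^{0,1/4}$. Therefore
\begin{equation}\label{Sest}
\|S-\kappa\chi^0\circ\bar y\|_{C^{1,1/4}(\Omega_s)}\le C\delta_T\,\delta^{1/2}.
\end{equation}

By Lemma \ref{pot}, there is a $1$-form $W$ with $dW=d(\eta-\bar\eta)\wedge dS$ whose pull-back to $t=0$ vanishes. By \eqref{yeta} and \eqref{Sest},
\begin{equation}\label{West}
|W|_s\le C\delta_T^2e^{7s}\le C\delta\,\delta_Te^{3s}.
\end{equation}
The candidate velocity is defined by $X^*u^\flat=V$, where
\[
V=d\big(\bar\varphi(t+\xi,\omega)\big)+\widehat V,\qquad\widehat V=d\chi-S\,d\bar\eta+W .
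\]
Here $\bar\varphi=\varphi^+$ for small negative values of its first argument. By construction and by the definition of $\Xi$,
\begin{equation}\label{dV}
dV=d\eta\wedge dS,\qquad\text{and the pull-back of $V$ to $t=0$ is }d\big(\varphi^-(\xi^0)\big).
\end{equation}
We define $p$ and $\rho$ by \eqref{state}.

\subsection{The higher order terms}
Put
\[
N=\cJ(X,V)-\bar J-\cL\chi-\delta F_B .
\]
The flux is a smooth function of $e^t\widehat V$, of $(\xi,\nabla\xi)$ and of $\delta\beta$, with bounds uniform in $T$. Each of these arguments is $O(\delta_Te^{4s})$ in the norm $|\cdot|_s$ wherever it occurs. By \S2.3, the linear part of the flux is $\A\widehat V+\delta F_B$; in particular $\xi$ makes no linear contribution. The quadratic remainder is $O(\delta_T^2e^{8s})$. With \eqref{Sest} and \eqref{West}, this gives $\|N\|_4\le C\delta_T\delta^{1/2}$.

For $t\le1$ define
\[
g_0=a\,\p_t\chi-(h+1)\kappa\chi^0-(\cJ^t-e^S)=e^S-1-\kappa\chi^0-N^t .
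\]
For $t\ge T-1$ define
\[
g_1=a\,\p_t\chi+h\log(p/p_b^+).
\]
In the latter region, \eqref{state} gives
\[
\log(p/p_b^+)=-S-\widehat V(\p_t)/\eta_b'+O(e^{-2t}|\widehat V|^2),
\]
while $\widehat V(\p_t)=\p_t\chi-S\eta_b'+W(\p_t)$. Hence $g_1=-aW(\p_t)+O(e^{2t}|\widehat V|^2)$, which is $O(\delta^2)$ in the norms $|\cdot|_s$. Setting $g=\zeta_0(t)g_0+\zeta_0(T-t)g_1$, we conclude that
\begin{equation}\label{hot}
\|N\|_4+\|g\|_4\le C_K\,\delta_T\,\delta^{1/2}.
\end{equation}

On the edge $\{0\}\times\p D$ we have $\p_\nu\xi=0$. So $dX(\nu)$ is normal to the conical wall there, and $V(\nu)=0$ by \eqref{dV}. Thus $\cJ\cdot\nu=0$ on this edge. Since $\cL\chi\cdot\nu=b\,\p_\nu\chi=0$ there as well,
\begin{equation}\label{Nedge}
N\cdot\nu=0\qquad\text{on }\{0\}\times\p D .
\end{equation}

\subsection{The mapping and its well-definedness}
Let $Y^{(0)}=c_0$, and let $Y^{(l)}=c_l+Y_l$ for $1\le l\le n$. For each $l$, let $\hat\chi_l$ solve \eqref{nonlocal} with
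\[
Y=\delta_TY^{(l)},\qquad F=\delta F_B+N+\bar J-J^\sharp,
\]
where $N$ and $g$ are computed from $(\chi_l,j_l)$. Denote the defects of $\hat\chi_l$ by $\delta_T\cD_{il}$. The mapping $\mathcal T$ is completed by
\begin{gather*}
\hat\jmath_l=\cL\hat\chi_l+\delta F_B+N,\qquad\hat c_l=c_l-\cD_{0l}\qquad(0\le l\le n),\\
\hat\beta_i=\beta_i-\cD_{i0},\qquad\hat\alpha_{il}=\alpha_{il}-\cD_{il}+\cD_{i0}\qquad(1\le i,l\le n).
\end{gather*}

We check that $\mathcal T$ maps the iteration set into itself. We have
\begin{equation}\label{newflux}
\bar J+\hat\jmath_l=J^\sharp+(\cL\hat\chi_l+F),
\end{equation}
and the right side is divergence free and tangent to the wall. In particular $\hat\jmath_l\cdot\nu=0$. On the edge at $t=0$, this identity and \eqref{Nedge} give $\p_\nu\hat\chi_l^0=0$.

Next, $\delta F_B=\delta_T\,e^{4T}F_B$. By \eqref{linest}, \eqref{hot} and Lemma \ref{ref}(c),
\[
\|\hat\chi_l\|_3'+\|\hat\jmath_l\|_4\le C_1\delta_T\big(1+C_K\delta^{1/2}+\delta^{-1}o(1)\big),
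\]
with $C_1$ independent of $K$ and $\delta$. We take $K=2C_1$.

Finally, by linearity and \eqref{defect},
\[
\cD_{il}=\langle Y_i\circ\Phi_\alpha,Y^{(l)}\rangle+\beta_i+O(\delta^{1/2})+\delta^{-1}o(1).
\]
Choose $\delta$ small and then $T$ large, so that $(\hat\chi_l,\hat\jmath_l)\in\mathcal O$ and the last two terms total at most $\alpha_0/4$. By Proposition \ref{mixer}(d), each of the numbers
\[
\cD_{0l}-c_l,\qquad\cD_{i0}-\beta_i\quad(i\ge1),\qquad\cD_{il}-\alpha_{il}-\beta_i\quad(i,l\ge1)
\]
then has modulus at most $\alpha_0/2$. Therefore $|\hat c_l|,|\hat\beta_i|,|\hat\alpha_{il}|\le\alpha_0$.

The mapping $\mathcal T$ is also continuous. Along a convergent sequence in the iteration set, the functions $y,\eta,S,W,\hat\chi,\hat\jmath$ are bounded in the H\"older norms above. They therefore have subsequences that converge in $C^1$, or in $C^0$ in the case of $\hat\jmath$. The reference flow depends continuously on $\alpha$, so every such limit satisfies the defining relations for the limiting data. These relations determine it uniquely.

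By the Schauder fixed point theorem, $\mathcal T$ has a fixed point.

\subsection{Proof of Theorem \ref{main}}
A fixed point determines one nozzle, and all the defects $\cD_{il}$ vanish there. Fix $l$. The identity $j=\hat\jmath$ says that $J=\cJ(X,V)$. By \eqref{newflux}, the velocity satisfies $\di(\varrho u)=0$ and the slip condition. The velocity is subsonic, being close to $u_b^+$. So \eqref{transport} means that $u\cdot\nabla S=0$ and $u\cdot\nabla\eta=\vartheta$. By \eqref{dV} and Lemma \ref{clebsch}, the Euler equations hold behind the front.

The boundary condition at $t=0$ in \eqref{nonlocal} now reads $e^{-S}\cJ^t=1$. This is the continuity of the normal mass flux across the front. The tangential velocity is continuous by \eqref{dV}, and the entropy on the front is $\mathcal S(\xi^0,|\nabla\xi^0|^2)$. So Lemma \ref{RH} applies.

Since the defects vanish, $a\,\p_t\chi=g_1$ at $t=T$. That is, $p=p_b^+(r^1)$ at the exit. We have thus solved Problem (P).

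The $n+1$ fronts are distinct, because $\xi_l^0=\Xi(\chi_l^0)$ and the projections $\Pi\chi_l^0=\delta_TY^{(l)}$ are distinct. The regularity in (ii) is contained in the norms. The bounds on $\Gamma$ and in (i) and (iii) follow from the choice of $\sigma$, once $\delta$ is small and $T$ is large. \qed

\begin{remark}
The solutions do not merge as $r^1\to\infty$. On the exit, \eqref{state} gives
\[
|u|^2/|u_b^+|^2=1-2\vartheta_0e^{4T}S\,(1+o(1)).
\]
Also $\|\chi_l^0-\chi_{l'}^0\|_\infty\ge\delta_T$ for $l\ne l'$. By \eqref{Sest}, for small $\delta$ any two of the exit speed profiles differ somewhere by a relative amount of order $\delta$, and $\delta$ does not depend on $r^1$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}
(a) In polar coordinates $(\theta,\phi)$ on $\Sp$, let $f(\theta)=\sin\theta\,(5\cos^2\theta-1)$. Then $f\cos\phi$ and $f\sin\phi$ are spherical harmonics with eigenvalue $12$, and $f'=\cos\theta\,(15\cos^2\theta-11)$.

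If $\frac15<\cos^2\theta_0<\frac{11}{15}$, then $ff'(\theta_0)<0$. By Green's formula, the Rayleigh quotient of these two functions on the cap $D=\{\theta<\theta_0\}$ is less than $12$. If $\cos^2\theta_0\le\frac15$, use $\max\{f,0\}$ instead of $f$. The quotient is then $12$, and the test functions are not Neumann eigenfunctions. In both cases, the lowest eigenvalue with angular dependence $\cos\phi$, and the one with $\sin\phi$, are less than $12$. Hence $n(D)\ge2$.

(b) Inside the given cap, take $N+1$ disjoint discs and join them in a chain by thin channels, so as to obtain a smooth simply connected domain $D$. Consider functions that are constant on each disc and interpolate along the channels. They form a space of dimension $N+1$, on which the Rayleigh quotient tends to $0$ with the width of the channels. Hence $n(D)\ge N$ for thin channels, and Theorem \ref{main} applies. \qed

\appendix
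\section{Regularity Lemmas}

We use the notation of \S4.1.

\begin{lemma}\label{edge}
Let $\chi\in H^1(\Omega)$ be a weak solution of $\di(\A_0\nabla\chi+F)=0$, with $(\A_0\nabla\chi+F)\cdot\nu=0$ on the wall and $a\p_t\chi=g$ at $t=0,T$. Then
\[
|\chi|_s+|\nabla\chi|_s\le C\sup_{|s'-s|\le2}\Big(\|\chi\|_{L^2(\Omega_{s'})}+e^{-s'}\big(|F|_{s'}+|g|_{s'}\big)\Big).
\]
\end{lemma}

\begin{proof}
The weak formulation is
\[
\int_\Omega(\A_0\nabla\chi+F)\cdot\nabla v=\Big[\int_D(g+F^t)\,v\Big]_{t=0}^{t=T}.
\]
After division by $e^s$, the coefficients are uniformly smooth and elliptic near $\Omega_s$. Away from the edges the claim is the Schauder estimate \cite{GT,Lie}. We treat the edge at $t=0$, with the supremum on the right side normalized to $1$. The other edge is treated in the same way.

First we show that $F,g\in C^{0,\theta}$ implies $\chi\in C^{1,\theta}$, with an estimate, for any $\theta\in(0,1)$. Let $g_{(t)}$ be the mollification at scale $t$ of an extension of $g(0,\cdot)$. Then $w=t\,g_{(t)}/a(0)$ is $C^{1,\theta}$ and satisfies $a\p_tw=g$ at $t=0$. Subtracting $w$ from $\chi$, we may assume that $g=0$. Subtracting $F^t(0,\omega)\p_t$ from $F$ does not change the weak formulation, so we may also assume that $F^t=0$ at $t=0$. Now reflect $\chi$, $F^\omega$ and the coefficients evenly across $t=0$, and $F^t$ oddly. We obtain a conormal problem in a smooth cylinder, with Lipschitz coefficients and $C^{0,\theta}$ data. The $C^{1,\theta}$ estimate for conormal problems \cite{Lie} applies to it.

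Taking $\theta=3/4$ bounds $\chi$ in $C^{1,3/4}$. The difference quotients of $\chi$ along the flow of $\p_\parallel$ solve a problem of the same form. Their data are controlled in $C^{0,1/4}$ by $F$, $g$, $\p_\parallel F$, $\p_\parallel g$ and $\nabla\chi$. Taking $\theta=1/4$ therefore bounds $\p_\parallel\chi$ in $C^{1,1/4}$.

Finally, fix a point $x$ and let $\mathsf d=\mathsf d(x)$. Let $P$ be the first-order Taylor polynomial of $\chi$ at $x$. For a small constant $c$, the ball of radius $c\,\mathsf d$ about $x$ meets at most one face of $\Omega$. On this ball $|\chi-P|\le C\mathsf d^{7/4}$ and $|\nabla(\chi-P)|\le C\mathsf d^{3/4}$. The scaled interior or Neumann Schauder estimate for $\chi-P$ gives $|\nabla^2\chi|\le C\mathsf d^{-1/4}$ and $[\nabla^2\chi]_{1/4}\le C\mathsf d^{-1/2}$ on the concentric ball of half the radius. These are the two remaining bounds.
\end{proof}

\begin{lemma}\label{trace}
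If $|\chi|_0+|\nabla\chi|_0\le1$ and $\p_\nu\chi^0=0$ on $\p D$, then $|\nabla\chi^0|^2$ is bounded in $C^{1,1/4}(\Db)$.
\end{lemma}

\begin{proof}
Only a collar of $\p D$ matters. There $|\nabla\chi^0|^2=(\p_\parallel\chi^0)^2+f^2$, where $f$ is the derivative normal to the parallel curves. The first term is $C^{1,1/4}$ by the definition of the norm.

Since $f$ vanishes on $\p D$, we have $|f|\le C\mathsf d^{3/4}$, and so $|f\nabla f|\le C\mathsf d^{1/2}$. On balls of radius $\mathsf d/2$, the $C^{0,1/4}$ seminorm of $f\nabla f$ is at most
\[
C\big(\mathsf d^{3/4}\,\mathsf d^{-1/2}+\mathsf d^{1/2}\,\mathsf d^{-1/4}\big)\le C .
\]
For pairs of points that are farther apart, the pointwise bound suffices.
\end{proof}

\begin{lemma}\label{trans}
Let $J$ be tangent to the wall, with $J^t\ge\frac12$ and $\|J\|_0+\int_0^T|J^\omega|_s\,ds\le C_0$. Let $m>0$. Then the problem $J\cdot\nabla w=f$, $w|_{t=0}=0$, has a unique $C^1$ solution, and
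\[
\|w\|_{C^{1,1/4}(\Omega_s)}\le C(C_0,m)\,e^{ms}\,\|f\|_m .
\]
\end{lemma}

\begin{proof}
Let $\mathsf d_0(t)=\min\{1,t,T-t\}$, and normalize $\|f\|_m=1$. Every function $f_1$ satisfies
\[
\|f_1(t,\cdot)\|_{C^{1,1/4}(\Db)}\le C\,\mathsf d_0(t)^{-1/2}\,|f_1|_t .
\]
Hence $v=J^\omega/J^t$ is bounded in $L^1(0,T;C^{1,1/4}(\Db))$. Its flow consists of diffeomorphisms of $\Db$, uniformly bounded in $C^{1,1/4}$. Integrating along the flow gives the solution, and $\|w(t,\cdot)\|_{C^{1,1/4}}\le Ce^{mt}$.

Along a characteristic, the derivative of $\nabla_\omega w$ is $O(e^{mt}\mathsf d_0^{-1/4})$. So $\nabla_\omega w$ is $C^{0,1/4}$ in $t$ as well. The equation $\p_tw=f/J^t-v\cdot\nabla_\omega w$ gives the same for $\p_tw$.
\end{proof}

\begin{lemma}\label{pot}
Let $f_1,f_2\in C^{1,1/4}(\Omega)$, with $f_1=0$ at $t=0$. There is a $1$-form $W$ with $dW=df_1\wedge df_2$ whose pull-back to $t=0$ vanishes, and
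\[
\|W\|_{C^{1,1/4}(\Omega_s)}\le C\prod_{i=1}^2\ \sup_{|s'-s|\le2}\|f_i\|_{C^{1,1/4}(\Omega_{s'})}.
\]
The map $(f_1,f_2)\mapsto W$ is bilinear, and is continuous from $C^1\times C^1$ to $C^0$.
\end{lemma}

\begin{proof}
Use $(t,z)$ as Euclidean coordinates, and extend $f_1,f_2$ to a fixed neighborhood of $\Omega$ by local higher order reflections. Let $k_1$ be the Newtonian kernel cut off to a small ball. Then $\Delta k_1+k_2$ is the Dirac mass, for a smooth $k_2$ supported in that ball. Put
\[
W_0=-\curl\big(k_1*(\nabla f_1\times\nabla f_2)\big)+k_2*(f_1\nabla f_2).
\]
Since $\Delta=\nabla\di-\curl\curl$, the field $W_0$ differs from $f_1\nabla f_2$ by a gradient. As a $1$-form it therefore satisfies $dW_0=df_1\wedge df_2$. The Schauder estimate for the Newtonian potential gives the stated bound for $W_0$.

The pull-back of $W_0$ to $t=0$ is closed, because $f_1$ vanishes there. Since $D$ is simply connected, it equals $dw$ for a unique $w\in C^{2,1/4}(\Db)$ of mean zero. We take $W=W_0-d(\zeta_0(t)w(\omega))$, with $\zeta_0$ as in \S5.2. Each step of the construction is continuous in the stated topologies.
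\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bae and M. Feldman, Transonic shocks in multidimensional divergent nozzles, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 777--840.

\bibitem{BG} Y. Brenier and W. Gangbo, $L^p$ approximation of maps by diffeomorphisms, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 147--164.

\bibitem{CY} G.-Q. Chen and H. Yuan, Local uniqueness of steady spherical transonic shock-fronts for the three-dimensional full Euler equations, arXiv:1112.1750.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{DM} B. Dacorogna and J. Moser, On a partial differential equation involving the Jacobian determinant, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 1--26.

\bibitem{EGM} P. Embid, J. Goodman and A. Majda, Multiple steady states for 1-D transonic flow, \emph{SIAM J. Sci. Statist. Comput.} 5 (1984), 21--41.

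\bibitem{FGX} B. Fang, X. Gao and W. Xiang, Uniqueness of transonic shock solutions for two-dimensional steady compressible Euler flows in an expanding nozzle, arXiv:2502.06199.

\bibitem{FLY} B. Fang, L. Liu and H. Yuan, Global uniqueness of transonic shocks in two-dimensional steady compressible Euler flows, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 317--345.

\bibitem{FX} B. Fang and Z. Xin, On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure, \emph{Comm. Pure Appl. Math.} 74 (2021), 1493--1544.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GH} O. Glass and T. Horsin, Prescribing the motion of a set of particles in a 3D perfect fluid, arXiv:1108.5019.

\bibitem{LiXY} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 533--581.

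\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{LXY} L. Liu, G. Xu and H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, \emph{Adv. Math.} 291 (2016), 696--757.

\bibitem{LY} L. Liu and H. Yuan, Global uniqueness of transonic shocks in divergent nozzles for steady potential flows, arXiv:0903.5111.

\bibitem{MP} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, \emph{Proc. Natl. Acad. Sci. USA} 33 (1947), 137--141.

\bibitem{Pa} Y. Park, 3-D axisymmetric transonic shock solutions of the full Euler system in divergent nozzles, arXiv:1908.04945.

\bibitem{SW} R. L. Seliger and G. B. Whitham, Variational principles in continuum mechanics, \emph{Proc. Roy. Soc. London Ser. A} 305 (1968), 1--25.

\bibitem{VW} J. Vanneste and D. Wirosoetisno, Two-dimensional Euler flows in slowly deforming domains, arXiv:math/0611875.

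\bibitem{W} S. Weng, Three dimensional spherical transonic shock in a hemispherical shell, arXiv:2503.14886.

\bibitem{WXX} S. Weng, C. Xie and Z. Xin, Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle, arXiv:1908.01694.

\bibitem{WX} S. Weng and Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.

\bibitem{WY} S. Weng and W. Yang, Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces, arXiv:2610.07586.

\bibitem{Yu} H. Yuan, A remark on determination of transonic shocks in divergent nozzles for steady compressible Euler flows, \emph{Nonlinear Anal. Real World Appl.} 9 (2008), 316--325.

\end{thebibliography}

\end{document}
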